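\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\amp}{\operatorname{amp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sect}[1]{\vspace{6mm}\noindent{\bf #1}.\par\nopagebreak\vspace{2mm}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}.}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}
\title{\sl Dirac-Fock and Electron-Positron Hartree-Fock beyond the perturbative regime}
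\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\sl
According to Mittleman's conjecture, the max-min problem of electron-positron Hartree-Fock theory is solved by a Dirac-Fock state together with its own spectral projector. Barbaroux, Esteban and S\'er\'e disproved this for one electron outside closed shells, when the speed of light is large and the repulsion is small. We give counterexamples that involve no limit. They hold under an explicit condition on the coupling constants, which for $\alpha=1/137$ allows all neutral systems and positive ions with $Z\le57$. For every odd number of electrons, the conjecture fails on an open and dense set of smooth nuclear charge densities. For three electrons it fails for every radial density. In particular it is false for the lithium atom, and for all lithium-like ions with $Z\le120$.
\end{abstract}

\sect{1 - Introduction}

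The Dirac-Fock (DF) model \cite{Swi} is the standard mean-field description of relativistic electrons in atoms and molecules. Its energy is not bounded from below, so that even the notion of ground state needs some care. Solutions of the DF equations were constructed in \cite{ES99,Pat}, and ground states in \cite{ES01,Sere}. The relation of the model to quantum electrodynamics is less well understood.

\medskip
Mittleman \cite{Mit} proposed to derive it in two steps. One chooses a Dirac sea and minimizes the energy over the Slater determinants orthogonal to it. One then optimizes over the sea. A formal computation suggests that the best sea is the negative spectral subspace of the mean-field operator of the minimizer itself. The first step was made rigorous in the electron-positron Hartree-Fock theory of \cite{BBHS,BFHS}. The statement that the resulting max-min problem has such a self-consistent solution was named ``Conjecture M'' by Barbaroux, Esteban and S\'er\'e \cite{BES}. They considered a radial nucleus, took the speed of light large, and then took the repulsion small. In this regime they proved the conjecture for closed shells, and disproved it for one electron outside closed shells.

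\medskip
For closed shells, explicit bounds on the admissible repulsion were later found by Huber and Siedentop \cite{HS}. The one-electron problem is discussed in \cite{BHS}. Meng \cite{Meng} showed that the max-min level and the DF ground state energy differ by at most $O(\alpha^2/c^4)$ for a small coupling $\alpha$ and a large speed of light $c$. To our knowledge, all negative results for several electrons are asymptotic. They do not decide the conjecture for any atom at the physical value of the fine structure constant.

\medskip
In this paper the coupling constants are fixed, and subject to one explicit inequality. The system may be neutral. We prove that for every odd number $N$ of electrons, Conjecture M is false for an open and dense set of nuclear densities. For $N=3$ it is false for every radial density, which settles the case of lithium. We also remove the assumption of a large speed of light from the counterexample of \cite{BES}.

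The starting point is an idea of \cite{BES}: if two states both solve the max-min problem self-consistently, each is orthogonal to the Dirac sea of the other. In \cite{BES} the second state is a rotation of the first, and the orthogonality is refuted by expanding the projectors in the two small parameters. We obtain the second state by time reversal. Instead of expanding in the coupling constants, we test the orthogonality at high frequency and at large distance.

One would like to disprove the conjecture for every odd $N$ and \emph{every} nuclear density. We do not achieve this. In particular, for odd $N\ge5$ and physical couplings, we cannot exclude that the exceptional set contains radial densities.

\medskip
In \S2 we fix the notations and state the main results (Theorems \ref{main1} and \ref{main2}). The orthogonality property is proved in \S3. The high frequency argument is in \S4 and the large distance argument in \S5.

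\sect{2 - Notations and main results}

We take $\hbar=m=c=1$. The free Dirac operator on $L^2=L^2(\R^3,\C^4)$ is
$$
D=-i\bal\cdot\nabla+\beta,\qquad
\alpha_l=\begin{pmatrix}0&\sigma_l\\ \sigma_l&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
$$
and $\Lambda^\pm$ are its positive and negative spectral projectors. We write $u^*v$ for the pointwise scalar product of two spinors, and $\langle u,v\rangle$, $\|u\|$ for the scalar product and norm of $L^2$. We set $w(x)=1/|x|$.

A \emph{nuclear density} is a function $n\in C_c^\infty(\R^3)$ with $n\ge0$ and $\int n=1$. It need not be radial, so molecules are allowed. Let $\alpha$ be the fine structure constant, $Z$ the total nuclear charge and $N\ge1$ the number of electrons. We set
$$
z=\alpha Z,\qquad a=\alpha N,\qquad V=-z\,n*w,
$$
and we always assume
\begin{equation}\label{stand}
0<a\le z<\nu:=\frac{2}{\pi/2+2/\pi}=0.9060\ldots
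\end{equation}
After a dilation, the parameters $c,\kappa$ of \cite{BES} correspond to $z=1/c$ and $\alpha=\kappa/c$. We denote by ${\cal M}_1,{\cal M}_2,\dots$ the eigenspaces of $D+V$ for its eigenvalues in $(0,1)$, taken in increasing order, and by $N_1,N_2,\dots$ their dimensions.

\medskip
Let $Q$ be a self-adjoint operator of finite rank with range in $H^{1/2}$. We put $\rho_Q(x)=\tr_{\C^4}Q(x,x)$, $\phi_Q=\rho_Q*w$, and
\begin{align*}
(\Omega_Qu)(x)&=\int w(x-y)\big(\rho_Q(y)u(x)-Q(x,y)u(y)\big)\,dy,\\
I(Q)&=\iint w(x-y)\big(\rho_Q(x)\rho_Q(y)-|Q(x,y)|^2\big)\,dx\,dy.
\end{align*}
Let $G_N(X)$ be the set of $N$-dimensional subspaces of $X$. For $W\in G_N(H^{1/2})$, let $\gamma_W$ be the orthogonal projector on $W$, and write $\phi_W,\Omega_W$ for $\phi_{\gamma_W},\Omega_{\gamma_W}$. The DF energy, the mean-field operator and its positive projector are
$$
\E(W)=\tr\big((D+V)\gamma_W\big)+\frac\alpha2 I(\gamma_W),
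$$
$$
H_W=D+V+\alpha\Omega_W,\qquad P_W=\chi_{(0,\infty)}(H_W).
$$
The space $W$ solves the DF equations when it has an orthonormal basis of \emph{orbitals} $\psi_i$ with $H_W\psi_i=\epsilon_i\psi_i$. The max-min level of \cite{BES} is
$$
e=\sup_{\widetilde W\in G_N(H^{1/2})}\ \ \inf_{W\in G_N(P_{\widetilde W}H^{1/2})}\E(W).
$$

\noindent{\bf Conjecture M} (\cite{BES}){\bf:} {\it The level $e$ equals the DF ground state energy, and it is realized by a pair $(W,P_W)$, where $W$ is a solution of the DF equations with positive multipliers $\epsilon_i$.}

\begin{theorem}[\cite{BES}, Theorems 9 and 11]\label{old}
Let the nucleus be radial, let $c=1/z$ be large enough, and then let $\alpha$ be small enough. Conjecture M is true if $N=N_1+\dots+N_I$, and false if $N=N_1+\dots+N_I+1$, where $I\ge1$.
\end{theorem}

Only the following part of the conjecture will be used.

\begin{definition}
A space $W\in G_N(H^{1/2})$ is a self-consistent minimizer if $W\subset\Ran P_W$ and $W$ minimizes $\E$ on $G_N(P_WH^{1/2})$. The set of these spaces is denoted by $\Sc(n)$.
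\end{definition}

If $\Sc(n)$ is empty, then Conjecture M is false. This conclusion does not depend on the class of Dirac seas allowed in the supremum.

\medskip
The set $\Sc(n)$ is invariant under the symmetries of the problem. If $n$ is radial, these include the usual action of $SU(2)$ on spinors by rotations. For every $n$ they include the time reversal
$$
\Theta u=\begin{pmatrix}\sigma_2&0\\0&\sigma_2\end{pmatrix}\overline u .
$$
This map is antiunitary on $\C^4$, commutes with $\beta$, anticommutes with the $\alpha_l$, and satisfies $\Theta^2=-1$. Hence $u^*\Theta u=0$ pointwise, $\Theta H_W=H_{\Theta W}\Theta$ and $\E(\Theta W)=\E(W)$.

\medskip
To state our condition on the coupling constants, put
$$
b=\frac{8a}{3\pi},\qquad d=1-\frac a\nu,\qquad
\tau=\Big[\Big(1+\frac{z}{1-z/\nu}\Big)^2-1\Big]^{1/2}.
$$
The condition is
\begin{equation}\tag{H}
b<d\qquad\mbox{and}\qquad 2b\tau+d-\sqrt{d^2-b^2}<2-z-a .
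\end{equation}
It does not involve $n$, and it is preserved when $a$ or $z$ decreases. For $\alpha=1/137$ it holds in the ranges
$$
N\le Z\le57\qquad\mbox{and}\qquad N\le3,\ N\le Z\le120 .
$$
Indeed the two sides of the second inequality are $1.162\ldots$ and $1.167\ldots$ for $N=Z=57$, and $1.01\ldots$ and $1.10\ldots$ for $N=3$, $Z=120$. For fixed $N$ and $z<\nu$, (H) holds when $\alpha$ is small. The condition is needed only for the next statement, which is proved in \S3.

\begin{proposition}\label{compare}
Assume {\rm(H)}. If $W,W'\in\Sc(n)$, then $\E(W)=\E(W')$ and $W'\subset\Ran P_W$.
\end{proposition}

We exploit this in two situations. In the {\bf first situation} the nuclear density may vary. Let $O$ be any nonempty bounded open set, for instance a ball of nuclear size or a union of such balls. Let $\Nc(O)$ be the closure of the set of nuclear densities supported in $O$, for the uniform convergence of all derivatives. This is a complete metric space. For $\delta>0$ let
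$$
{\cal F}_\delta=\{n\in\Nc(O)\ :\ \|\gamma_W-\gamma_{W'}\|\ge\delta\ \mbox{ for some }W,W'\in\Sc(n)\}.
$$

\begin{proposition}\label{generic}
Assume {\rm(H)}. Then ${\cal F}_\delta$ is closed and has empty interior in $\Nc(O)$.
\end{proposition}

The proof is in \S4. It gives our first main result.

\begin{theorem}\label{main1}
Assume {\rm(H)}.
\begin{itemize}
\item[(a)] If $N$ is odd, the densities $n$ with $\Sc(n)=\emptyset$ form an open and dense subset of $\Nc(O)$. For all of them, Conjecture M is false.
\item[(b)] For any $N$, and for all $n$ in a dense $G_\delta$ subset of $\Nc(O)$, the set $\Sc(n)$ has at most one element. This element is then invariant under time reversal.
\end{itemize}
\end{theorem}

\noindent{\bf Proof}. Part (b) follows from Proposition \ref{generic} and Baire's theorem. Let $N$ be odd and $W\in\Sc(n)$. The bilinear form $\langle\Theta u,v\rangle$ is skew-symmetric, so it is degenerate on $W$. Thus $W$ contains a unit vector orthogonal to $\Theta W$, and $\|\gamma_W-\gamma_{\Theta W}\|=1$. Since $\Theta W\in\Sc(n)$, the set of densities with $\Sc(n)\ne\emptyset$ is exactly ${\cal F}_1$. This proves (a). \fin

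In the {\bf second situation} the density is given.

\begin{proposition}\label{shared}
Assume {\rm(H)}, and let $n$ be any nuclear density with $\Sc(n)\neq\emptyset$. Then there is $\epsilon\in(0,1)$ such that
$$
\Cc:=\bigcap_{W\in\Sc(n)}\big(W\cap\Ker(H_W-\epsilon)\big)\ne\{0\}.
$$
\end{proposition}

The space $\Cc$ is invariant under $\Theta$, so its dimension is even. If $n$ is radial, $\Cc$ is also invariant under $SU(2)$. In \S5 we prove Proposition \ref{shared} and deduce our second main result.

\begin{theorem}\label{main2}
In each of the following cases $\Sc(n)$ is empty, and Conjecture M is false.
\begin{itemize}
\item[(a)] $N=1$, {\rm(H)} holds, and $n$ is arbitrary.
\item[(b)] $N=3$, {\rm(H)} holds, and $n$ is radial. This includes $\alpha=1/137$ and $3\le Z\le120$.
\item[(c)] $n$ is radial, $z\in(0,\nu)$ is arbitrary, $N=N_1+\dots+N_I\pm1$ with $I\ge1$, and $\alpha$ is small enough.
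\end{itemize}
\end{theorem}

Part (c) contains the negative half of Theorem \ref{old}, with ``$c$ large enough'' replaced by $c>1/\nu=1.103\ldots$

\sect{3 - Comparison of two self-consistent minimizers}

Let $W\in G_N(H^{1/2})$. We have $0\le\Omega_W\le\phi_W$. By Kato's inequality $w\le\frac\pi2|\nabla|$, the function $\phi_W$ is bounded, and it tends to $0$ at infinity. So $H_W-D$ is bounded and $D$-compact.

Tix \cite{Tix} proved that $|D|-\nu w\ge1-\nu$ as a quadratic form on $\Lambda^+H^{1/2}$. The same holds on $\Lambda^-H^{1/2}$, because the unitary matrix $\alpha_1\alpha_2\alpha_3\beta$ anticommutes with $D$. By translation and averaging, $w$ can be replaced by its convolution with any probability measure. Therefore
\begin{align}
H_W&\ge(1-z/\nu)(|D|-1)+1-z&&\mbox{on }\Lambda^+H^{1/2},\label{plus}\\
-H_W\ge-(D+V+\alpha\phi_W)&\ge(1-a/\nu)(|D|-1)+1-a&&\mbox{on }\Lambda^-H^{1/2}.\label{minus}
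\end{align}
For real $t$ and $u_\pm=\Lambda^\pm u$ we have
\begin{equation}\label{sign}
\re\langle u_+-u_-,(H_W-t)u\rangle=\langle u_+,(H_W-t)u_+\rangle-\langle u_-,(H_W-t)u_-\rangle .
\end{equation}
Hence $H_W$ has no spectrum in $(a-1,1-z)$. Likewise $D+\alpha\Omega_W$ has no spectrum in $(a-1,1)$. We will also use the formula
\begin{equation}\label{res}
P_W-\Lambda^+=-\frac1{2\pi}\int_{\R}(D+i\eta)^{-1}(H_W-D)(H_W+i\eta)^{-1}\,d\eta .
\end{equation}
As a map from $H^s$ to $H^{s+1/2}$, the first resolvent has norm $O((1+|\eta|)^{-1/2})$.

\begin{lemma}\label{graph}
The map $\Lambda^+:P_WH^{1/2}\to\Lambda^+H^{1/2}$ is bijective.
\end{lemma}

\noindent{\bf Proof}. By (\ref{res}), $P_W-\Lambda^+$ is compact on $L^2$ and maps $L^2$ into $H^{1/2}$. An eigenvector with eigenvalue $1$ would lie in $\Ran P_W\cap\Lambda^-H^{1/2}$, which (\ref{minus}) forbids. The eigenvalue $-1$ is excluded in the same way by (\ref{plus}). So $\|P_W-\Lambda^+\|<1$, and $\Lambda^+$ is a bijection from $\Ran P_W$ to $\Ran\Lambda^+$. If $u\in\Ran P_W$ and $\Lambda^+u\in H^{1/2}$, then $u=\Lambda^+u+(P_W-\Lambda^+)u\in H^{1/2}$. \fin

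For integers $k\ge2$ let $Y^k=\{\varphi\in L^\infty:\nabla\varphi\in H^{k-1}\}$. By Sobolev's inequalities, $Y^k$ is an algebra, and the maps
\begin{equation}\label{Y}
\begin{array}{ll}
Y^k\times H^m\to H^m,&(\varphi,u)\mapsto\varphi u\qquad(0\le m\le k),\\[2pt]
L^1\cap H^{k-2}\to Y^k,&F\mapsto w*F
\end{array}
\end{equation}
are bounded. We write $T(u)=\langle u,|\nabla|u\rangle$. The next lemma collects estimates of a known type. Part (a) is the argument of \cite{BLLS}, and parts (b), (c) follow \cite{Lions,ES99}.

\begin{lemma}\label{prop}
Every $W\in\Sc(n)$ solves the DF equations. Let $\Psi=(\psi_1,\dots,\psi_N)$ be its orbitals and $\epsilon_1\le\dots\le\epsilon_N$ its multipliers.
\begin{itemize}
\item[(a)] $\langle u,H_Wu\rangle>\epsilon_N$ for every unit vector $u\in P_WH^{1/2}$ orthogonal to $W$.
\item[(b)] $1-z\le\epsilon_i\le1-\delta_0$, where $\delta_0>0$ depends only on $z$, $N$ and a ball containing $\supp n$.
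\item[(c)] $T(u)\le\tau\|u\|^2$ for $u\in W$.
\item[(d)] $\Psi$ lies in every $H^k$ and decays exponentially. With $K^2={\rm diag}(1-\epsilon_i^2)$, there is a matrix function $q$ such that
\begin{equation}\label{second}
-\Delta\Psi+K^2\Psi=q\Psi,\qquad|q(x)|\le C/(1+|x|).
\end{equation}
\end{itemize}
\end{lemma}

\noindent{\bf Proof}. Let $\psi\in W$. By minimality, $\langle u,H_W\psi\rangle=0$ if $u\in P_WH^{1/2}$ is orthogonal to $W$. The same is true if $P_Wu=0$. Hence $H_WW\subset W$, and $\epsilon_i\ge1-z$ because of the spectral gap.

(a) Let $W^\circ$ be spanned by $\psi_1,\dots,\psi_{N-1}$. For a unit vector $u\in P_WH^{1/2}$ orthogonal to $W^\circ$, we have $\E(W^\circ\oplus\C u)=\E(W^\circ)+\langle u,H_{W^\circ}u\rangle$. Minimality gives
\begin{equation}\label{last}
\epsilon_N\le\langle u,H_{W^\circ}u\rangle=\langle u,H_Wu\rangle-\alpha\langle u,\Omega_{\C\psi_N}u\rangle .
\end{equation}
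The last scalar product equals $\frac12\iint w(x-y)|\psi_N(x)\otimes u(y)-u(x)\otimes\psi_N(y)|^2$. It is positive when $u\perp\psi_N$.

(b) Fix an $N$-dimensional space of smooth radial functions supported in $\{1<|x|<2\}$. Dilate them by a large factor $R$ and multiply them by the spinor $(1,0,0,0)$. This gives a space $F_R$. Let $B=D-1+V+\alpha\phi_{W^\circ}$. We have $z-\alpha(N-1)\ge z/N$. So Newton's theorem and Hardy's inequality give, for $f\in F_R$,
$$
\langle f,Bf\rangle\le-\frac z{2NR}\|f\|^2,\qquad\|Bf\|\le\frac CR\|f\| .
$$
Moreover $B\le-1$ on $\Lambda^-H^{1/2}$, by (\ref{minus}). Fixing $R$ large, we get $H_{W^\circ}-1\le B\le-\delta_0$ on $F_R+\Lambda^-H^{1/2}$. The map $\Lambda^+$ is injective on $F_R$, since $\langle f,Df\rangle=\|f\|^2$. By Lemma \ref{graph}, $F_R+\Lambda^-H^{1/2}$ meets $P_WH^{1/2}$ in a space of dimension $N$. This space contains a unit vector orthogonal to $W^\circ$, and we apply (\ref{last}).

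(c) Let $u\in W$ with $\|u\|=1$. Then $\|H_Wu\|\le1$. From (\ref{plus})--(\ref{sign}) with $t=0$, and from $a\le z$, we get $(1-z/\nu)\langle u,(|D|-1)u\rangle\le z$. Jensen's inequality gives $\sqrt{1+T(u)^2}\le\langle u,|D|u\rangle$, and (c) follows.

(d) Regularity follows from (\ref{Y}) by iteration. The equations read $D\Psi=({\sf E}+{\sf A}(x))\Psi$, with ${\sf E}={\rm diag}(\epsilon_i)$. The entries of the $N\times N$ matrix ${\sf A}$ are linear combinations of $V$ and the functions $w*(\psi_i^*\psi_k)$. Applying $D$ gives the equation in (\ref{second}), with $q=({\sf E}+{\sf A})^2-{\sf E}^2-i\bal\cdot\nabla{\sf A}$. This matrix tends to $0$ at infinity, so $\Delta|\Psi|^2\ge(1-\epsilon_N^2)|\Psi|^2$ for large $|x|$. The maximum principle gives exponential decay, and the bound on $q$ follows. \fin

\begin{lemma}\label{compact}
Fix $z$ and $N$. Let $n_j\to n$ uniformly, all these nuclear densities being supported in one ball. Let $0<\alpha^{(j)}\le z/N$ with $\alpha^{(j)}\to\alpha\ge0$, and let $W_j\in\Sc(n_j)$ for the coupling $\alpha^{(j)}$. Then, along a subsequence, the orbitals of $W_j$ converge in $H^1$ to those of some $W\in\Sc(n)$, for the coupling $\alpha$.
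\end{lemma}

\noindent{\bf Proof}. By Lemma \ref{prop}(c) the operators $\Omega_{W_j}$ are uniformly bounded. So the orbitals $\psi_{i,j}$ are bounded in $H^1$. We may assume that $\psi_{i,j}\rightharpoonup\psi_i$ in $H^1$ and $\epsilon_{i,j}\to\epsilon_i\le1-\delta_0$. Let $\gamma=\sum|\psi_i\rangle\langle\psi_i|$.

By local compactness, $\phi_{W_j}\to\phi_\gamma$ pointwise and boundedly. For $u\in C^\infty_c$, the function $w*(\psi_{i,j}^*u)$ converges uniformly to $w*(\psi_i^*u)$, which vanishes at infinity. Hence $\Omega_{W_j}\to\Omega_\gamma$ strongly, and $(D+V+\alpha\Omega_\gamma)\psi_i=\epsilon_i\psi_i$. With $r_j=\psi_{i,j}-\psi_i$ and $V_j=-z\,n_j*w$, it follows that
$$
(D+\alpha^{(j)}\Omega_{W_j}-\epsilon_{i,j})r_j=-(H_{W_j}-\epsilon_{i,j})\psi_i-V_jr_j\to0\quad\mbox{in }L^2 .
$$
The operator on the left has a uniformly bounded inverse. So $r_j\to0$ in $L^2$, and then in $H^1$.

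Thus $\gamma=\gamma_W$ for some $W\in G_N(H^1)$, and $H_{W_j}-H_W\to0$ in norm. By (\ref{res}), $P_{W_j}-P_W\to0$ in norm from $L^2$ to $H^{1/2}$. So $W\subset\Ran P_W$. For $\widetilde W\in G_N(P_WH^{1/2})$, we can pass to the limit in $\E(W_j)\le\E(P_{W_j}\widetilde W)$. \fin

We need one more formula. Let $W$ solve the DF equations and let $\widetilde W\in G_N(H^{1/2})$. By the singular value decomposition, there are orthonormal bases $(u_i)$ of $W$ and $(c_iu_i+s_i\chi_i)$ of $\widetilde W$. Here $c_i,s_i\ge0$ and $c_i^2+s_i^2=1$. When $s_i\ne0$, $\chi_i$ is a unit vector of $W+\widetilde W$ orthogonal to $W$. Terms with $s_i=0$ are omitted below. Since $\E$ is quadratic in the projector and $H_WW\subset W$,
\begin{equation}\label{diff}
\E(\widetilde W)-\E(W)=\sum_is_i^2\big(\langle\chi_i,H_W\chi_i\rangle-\langle u_i,H_Wu_i\rangle\big)+\frac\alpha2I(\gamma_{\widetilde W}-\gamma_W).
\end{equation}

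\head{Proof of Proposition \ref{compare}}

\head{Step 1} We claim that if $W\in\Sc(n)$, then
\begin{equation}\label{max}
\E(\widetilde W)<\E(W)\quad\mbox{for all }\widetilde W\in G_N(W+\Lambda^-H^{1/2}),\ \widetilde W\ne W.
\end{equation}
This is a quantitative form of a maximum property proved for large $c$ in \cite{ES01}.

In (\ref{diff}) we can write $\chi_i=\xi_i-\eta_i$, with $\xi_i\in\Lambda^-H^{1/2}$ and $\eta_i=\gamma_W\xi_i$. Then $\|\xi_i\|^2=1+\|\eta_i\|^2$ and
$$
\langle\chi_i,H_W\chi_i\rangle=\langle\xi_i,H_W\xi_i\rangle-\langle\eta_i,H_W\eta_i\rangle .
$$
Using $H_W\ge1-z$ on $W$, and (\ref{minus}), we get
\begin{equation}\label{lin}
\langle\chi_i,H_W\chi_i\rangle-\langle u_i,H_Wu_i\rangle\le-\big\langle\xi_i,\big(d(|D|-1)+2-z-a\big)\xi_i\big\rangle .
\end{equation}

Let $\|F\|_w^2=\int\overline F\,(w*F)$. The sharp Hardy-Littlewood-Sobolev and Sobolev inequalities \cite[Theorems 4.3 and 8.4]{LL} read
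$$
\|F\|_w^2\le\frac{4\pi}{3(\pi/2)^{4/3}}\|F\|_{6/5}^2,\qquad(2\pi^2)^{1/3}\|v\|_3^2\le T(v).
$$
With H\"older's inequality they give $\|u^*v\|_w^2\le\frac8{3\pi}\|u\|^2T(v)$. The density of $Q=\gamma_{\widetilde W}-\gamma_W$ is $\sum_is_iF_i$, where
$$
F_i=\re\big((2c_i\chi_i-s_iu_i)^*u_i\big)+s_i|\chi_i|^2 .
$$
We have $\|2c_i\chi_i-s_iu_i\|^2=4-3s_i^2$. By Lemma \ref{prop}(c) and the Cauchy-Schwarz inequality,
$$
\frac{3\pi}8\|F_i\|_w^2\le\Big(\sqrt{4-3s_i^2}\,\sqrt\tau+s_i\sqrt{T(\chi_i)}\Big)^2\le4\Big(\tau+\frac13T(\chi_i)\Big).
$$
Also $T(\chi_i)\le\frac32T(\xi_i)+3\tau\|\eta_i\|^2$. So the right side is at most $4\tau\|\xi_i\|^2+2T(\xi_i)$, and
\begin{equation}\label{quad}
\frac\alpha2I(Q)\le\frac\alpha2\|\rho_Q\|_w^2\le\frac a2\sum_is_i^2\|F_i\|_w^2\le b\sum_is_i^2\big\langle\xi_i,(2\tau+|\nabla|)\xi_i\big\rangle .
\end{equation}
Finally $d\sqrt{1+p^2}-bp\ge\sqrt{d^2-b^2}$ for all $p\ge0$. Inserting (\ref{lin}) and (\ref{quad}) in (\ref{diff}), and using (H), we obtain (\ref{max}).

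\head{Step 2} We conclude as in \cite[Proposition 10]{BES}. Let $W,W'\in\Sc(n)$. By Lemma \ref{graph} there is $\widetilde W\in G_N(P_{W'}H^{1/2})$ with $\Lambda^+\widetilde W=\Lambda^+W$. Then $\E(W')\le\E(\widetilde W)\le\E(W)$, and the second inequality is strict unless $\widetilde W=W$. Exchanging $W$ and $W'$ shows that the two energies are equal. So $W=\widetilde W\subset\Ran P_{W'}$, and likewise $W'\subset\Ran P_W$. \fin

\sect{4 - Oscillating perturbations of the nuclear charge}

This section contains the proof of Proposition \ref{generic}. The set ${\cal F}_\delta$ is closed by Lemma \ref{compact}. Suppose that its interior is not empty. We add small, rapid oscillations to a density in this interior. Proposition \ref{compare} will then force a local identity, in which the spectral projectors no longer appear.

\head{Step 0} There are a density $n$ supported in $O$ and an integer $M\ge1$ such that ${\cal F}_\delta$ contains all elements of $\Nc(O)$ close enough to $n$ in $C^M$. Choose $\zeta\in C_c^\infty(O)$ with $\zeta\ge0$, and $\zeta>0$ on $\supp n$. Put $s=M+3$ and
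$$
n_\lambda=\theta_\lambda\Big(n+\lambda^{2-s}\zeta\sum_{l=1}^3(1+\cos\lambda x_l)\Big),
$$
where the constant $\theta_\lambda$ ensures $\int n_\lambda=1$. As $\lambda\to\infty$, we have $\theta_\lambda\to1$ and $n_\lambda\to n$ in $C^M$. Moreover $n_\lambda$ is bounded in $H^{s-2}$.

For large $\lambda$, take $W_\lambda,W'_\lambda\in\Sc(n_\lambda)$ whose projectors are at distance at least $\delta$. By Lemma \ref{compact}, along a sequence $\lambda\to\infty$ they converge to two \emph{distinct} elements $W,W'$ of $\Sc(n)$. We write $V_\lambda$, $H_\lambda$, $P_\lambda$ for the potential of $n_\lambda$, the mean-field operator of $W_\lambda$, and its positive projector. Below, ``bounded'' means bounded uniformly in $\lambda$.

\head{Step 1: uniform bounds} The potential $V_\lambda$ is bounded in $Y^s$. By (\ref{Y}) and iteration in the DF equations, the orbitals of $W_\lambda$ and $W'_\lambda$ are bounded in $H^{s+1}$. Hence they converge in $H^s$. For any two of them, $f$ and $\tilde f$, the function $w*(f^*\tilde f)$ is bounded in $Y^{s+3}$ and converges in $Y^{s+2}$.

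By (\ref{Y}) again, $\Omega_{W_\lambda}$ is bounded on $H^m$ for $0\le m\le s+1$, and $H_\lambda-D$ is bounded on $H^m$ for $0\le m\le s$. In view of the spectral gap, $\|(H_\lambda)^su\|$ is a norm uniformly equivalent to that of $H^s$. So $(H_\lambda+i\eta)^{-1}$ has norm $O((1+|\eta|)^{-1})$ on $H^s$, and (\ref{res}) shows that
\begin{equation}\label{smooth}
P_\lambda-\Lambda^+\ \mbox{ is bounded from }H^s\mbox{ to }H^{s+1/2}.
\end{equation}

\head{Step 2: a vector of positive energy} Let $u_\lambda$ be one of the orbitals of $W'_\lambda$, with multiplier $\epsilon_\lambda$ and limit $u$. With $Q_\lambda=\gamma_{W_\lambda}-\gamma_{W'_\lambda}$, put
$$
g_\lambda=\alpha^{-1}(H_\lambda-\epsilon_\lambda)u_\lambda=\Omega_{Q_\lambda}u_\lambda=\sum_k\varphi_kf_k .
$$
The last sum is read off from the definition of $\Omega$. Each $f_k$ is an orbital of $W_\lambda$ or $W'_\lambda$, and each $\varphi_k$ is a linear combination of the Coulomb potentials considered in Step 1. By Proposition \ref{compare}, $u_\lambda\in\Ran P_\lambda$. Therefore
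\begin{equation}\label{pos}
v_\lambda:=H_\lambda H_\lambda g_\lambda\in\Ran P_\lambda .
\end{equation}

We compute $v_\lambda$ modulo terms bounded in $H^{s+1}$, and write $\equiv$ for equality in this sense. Let ${\cal A}$ be the class of finite sums $\sum\varphi f$, where $f$ is an orbital and the scalar function $\varphi$ is bounded in $Y^{s+3}$. The DF equations show that $(D+V_\lambda)f\in{\cal A}$ for each orbital $f$. In particular
\begin{equation}\label{eqf}
V_\lambda f\equiv i\bal\cdot\nabla f .
\end{equation}
The operator $\Omega_{W_\lambda}$ preserves ${\cal A}$. Hence, for an element of ${\cal A}$,
$$
H_\lambda\sum\varphi f+i\sum(\bal\cdot\nabla\varphi)f\in{\cal A},
$$
and so $H_\lambda\sum\varphi f\equiv0$. Using these two facts, and then (\ref{eqf}), we find
\begin{equation}\label{v}
v_\lambda\equiv-i\sum_{j,k}\partial_j\varphi_k\,(-i\bal\cdot\nabla+V_\lambda)\alpha_jf_k
\equiv-\sum_{m,j,k}\partial_j\varphi_k\,[\alpha_m,\alpha_j]\,\partial_mf_k .
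\end{equation}
In particular $v_\lambda$ is bounded in $H^s$. Note also that $\sum_k(\partial_j\varphi_k)f_k$ converges to
\begin{equation}\label{G}
G_j[u](x):=\int(\partial_jw)(x-y)\big(\rho_Q(y)u(x)-Q(x,y)u(y)\big)dy,
\end{equation}
where $Q=\gamma_W-\gamma_{W'}$.

\head{Step 3: the oscillating part of $v_\lambda$} Fix $l\in\{1,2,3\}$ and a sign $\sigma=\pm1$. Let $L_\lambda$ be the multiplication by $\lambda^se^{-i\sigma\lambda x_l}$. The inequality $\lambda\le(1+|p|)(1+|p+\sigma\lambda e_l|)$ gives
$$
\|L_\lambda F\|_{H^{-t}}\le C\lambda^{s-t}\|F\|_{H^t}\qquad(t\ge0).
$$
If $F_\lambda$ is bounded in $H^s$, we may thus assume, after extraction, that $L_\lambda F_\lambda$ has a weak limit in $H^{-s}$. We call it $\amp(F_\lambda)$. It obeys three rules.
\begin{itemize}
\item[(i)] If $F_\lambda$ is bounded in $H^{s+1/2}$, then $\amp(F_\lambda)=0$.
\item[(ii)] If $\varphi_\lambda\to\varphi$ in $Y^s$, then $\amp(\varphi_\lambda F_\lambda)=\varphi\amp(F_\lambda)$.
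\item[(iii)] $\amp(\Lambda^-F_\lambda)=\frac12(1-\sigma\alpha_l)\amp(F_\lambda)$.
\end{itemize}
The first follows from the estimate above, and the second from (\ref{Y}). For the third, write $L_\lambda\Lambda^-=\Lambda^-(p+\sigma\lambda e_l)L_\lambda$. The shifted Fourier multiplier converges strongly on $H^s$ to $\frac12(1-\sigma\alpha_l)$.

The same definition applies locally to $V_\lambda$, which is bounded in $H^s_{\rm loc}$. Poisson's equation gives
$$
\lambda^{-2}(\nabla+i\sigma\lambda e_l)^2L_\lambda V_\lambda=4\pi z\,\lambda^{-2}L_\lambda n_\lambda .
$$
In the sense of distributions, the left side tends to $-\amp(V_\lambda)$ and the right side to $2\pi z\zeta$. Let $f_\lambda$ be an orbital, with limit $f$. Then $\amp(V_\lambda f_\lambda)=-2\pi z\zeta f$, by (ii). For $m\ne l$, $\partial_m$ commutes with $L_\lambda$, so $\amp(\partial_mf_\lambda)=0$ by (i). Now (\ref{eqf}) gives
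$$
\amp(\partial_lf_\lambda)=2\pi iz\,\zeta\,\alpha_lf .
$$
We insert this in (\ref{v}). Since $[\alpha_l,\alpha_j]\alpha_l=-2\alpha_j$ for $j\ne l$,
\begin{equation}\label{ampv}
\amp(v_\lambda)=4\pi iz\,\zeta\sum_{j\ne l}\alpha_jG_j[u].
\end{equation}

On the other hand, (\ref{pos}) gives $\Lambda^-v_\lambda=(P_\lambda-\Lambda^+)v_\lambda$, which is bounded in $H^{s+1/2}$ by (\ref{smooth}). By (i) and (iii), $(1-\sigma\alpha_l)\amp(v_\lambda)=0$. The right side of (\ref{ampv}) does not depend on $\sigma$. Using both signs, we see that it vanishes.

This holds for $l=1,2,3$. So, where $\zeta>0$, any two of the three spinors $\alpha_jG_j[u]$ have sum zero, and all three vanish. The roles of $W$ and $W'$ can be exchanged. We have proved that
\begin{equation}\label{force}
G_1[u]=G_2[u]=G_3[u]=0\quad\mbox{for all }u\in W+W'
\end{equation}
on the open set $\{\zeta>0\}$.

\head{Step 4: continuation} Outside $\supp n$, the potential $V$ is harmonic. There, equation (\ref{second}) and the Poisson equations for the functions $w*(\psi_i^*\psi_k)$ form a semilinear system with principal part $\Delta$ and real-analytic nonlinearity. Smooth solutions of such a system are real-analytic \cite{Mor}. Hence the orbitals of $W$ and $W'$ are analytic outside $\supp n$. So are the Coulomb potentials of their products, and so is $G_j[u]$.

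Each component of $\R^3\setminus\supp n$ has a boundary point in $\supp n$, and therefore meets $\{\zeta>0\}$. Thus (\ref{force}) holds on all of $\R^3$.

\head{Step 5: a virial identity} Let $\psi_i$ and $\psi'_i$ be the orbitals of $W$ and $W'$. By (\ref{G}) and (\ref{force}), for every $x$,
\begin{align*}
0&=\sum_i\big(\psi_i^*G_j[\psi_i]-\psi_i'^*G_j[\psi'_i]\big)(x)\\
&=\int(\partial_jw)(x-y)\big(\rho_Q(x)\rho_Q(y)-|Q(x,y)|^2\big)\,dy .
\end{align*}
We multiply by $x_j$, sum over $j$ and integrate. The integrals converge by Lemma \ref{prop}(d). After symmetrization in $x$ and $y$, the factor $x\cdot\nabla w(x-y)$ becomes $\frac12(x-y)\cdot\nabla w(x-y)=-\frac12w(x-y)$. Hence $I(Q)=0$.

Now use (\ref{diff}) with $\widetilde W=W'$. By Proposition \ref{compare}, the left side is zero and the $\chi_i$ belong to $P_WH^{1/2}$. By Lemma \ref{prop}(a), all the $s_i$ vanish. So $W=W'$, which contradicts Step 0. \fin

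\sect{5 - A fixed nuclear charge: the orbitals at large distance}

In \cite{BES} the contradiction comes from the far field of the leading term of the expansion. Here we study the far field of the exact solutions. The exchange term couples the tails of all the orbitals \cite{HMS}, and we do not try to find their asymptotics. The following lower bound is enough. Its proof uses Kato's method \cite{Kato}.

\begin{lemma}\label{lower}
Let $W\in\Sc(n)$ and $k>k_1:=\sqrt{1-\epsilon_1^2}$. Then $e^{k|x|}|\Psi(x)|$ is unbounded.
\end{lemma}

\noindent{\bf Proof}. Suppose that it is bounded. By (\ref{second}), so is $e^{k|x|}|\nabla\Psi|$. Take $k_1<\sigma<k$ and $t\ge0$. Consider $g(r)=r^{t+1}e^{\sigma r}\Psi(r\,\cdot)$ as a function with values in $L^2(S^2)$. It satisfies
$$
g''-2\Big(\sigma+\frac tr\Big)g'+Bg=-qg,\qquad B=\sigma^2-K^2+\frac{2\sigma t}r+\frac{t(t+1)+\Delta_{S^2}}{r^2}.
$$
With the norm and scalar product of $L^2(S^2)$, let $F(r)=r^2(\|g'\|^2+\langle g,Bg\rangle)$. Then
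$$
F'(r)\ge2r(\sigma^2-k_1^2)\|g\|^2+4\sigma r^2\|g'\|^2-2Cr\|g\|\,\|g'\| .
$$
This is nonnegative for $r\ge R$, where $R$ does not depend on $t$. Since $F(r)\to0$ at infinity, $F\le0$ on $[R,\infty)$. But if $\Psi(r\,\cdot)\ne0$, then $F(r)>0$ for large $t$. So $\Psi$ has compact support. Unique continuation for $|\Delta\Psi|\le C|\Psi|$ gives $\Psi=0$, which is absurd. \fin

\head{Proof of Proposition \ref{shared}}

\head{Step 0} It suffices to find a common orbital, with a common multiplier, for every finite family $W_1,\dots,W_m\in\Sc(n)$. Indeed the span of such vectors decreases when the family grows. A family for which its dimension is minimal then gives the result for all of $\Sc(n)$. We fix a finite family and put $U=W_1+\dots+W_m$.

\head{Step 1: a limit at infinity} Let $\mu(x)$ be the sum of the moduli of all the orbitals of the family. By Lemma \ref{lower} there are $k\in(0,1)$ and points $y_j$ with $e^{k|y_j|}\mu(y_j)\to\infty$. Let $x_j$ be a maximum point of $\mu(x)e^{-k|x-y_j|}$. The triangle inequality gives
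\begin{equation}\label{slow}
\mu(x_j+x)\le\mu(x_j)e^{k|x|}\quad(x\in\R^3),\qquad\mu(x_j)e^{k|x_j|}\to\infty .
\end{equation}
In particular $|x_j|\to\infty$, and we may assume that $x_j/|x_j|\to\omega$. By (\ref{second}) and elliptic estimates, after extraction the limit
$$
\ell(u)=\lim_{j\to\infty}\mu(x_j)^{-1}u(x_j+\cdot)
$$
exists locally uniformly for all $u\in U$. The linear map $\ell$ is not zero, and $|\ell(u)(x)|\le C\|u\|e^{k|x|}$. Passing to the limit in the DF equations gives
\begin{equation}\label{inter}
D\,\ell(u)=\ell(H_{W_p}u)\qquad(u\in W_p).
\end{equation}

Let $W,W'$ be two members of the family. We denote their projectors, potentials and mean-field operators by $\gamma,\phi,H$ and $\gamma',\phi',H'$. In Steps 2 to 4 we prove that
\begin{equation}\label{goal}
\ell(u-\gamma u)=0\qquad\mbox{for all }u\in W'.
\end{equation}

\head{Step 2: an approximate resolvent} Fix $u\in W'$. By Proposition \ref{compare}, $u\in\Ran P_W$. So $v=(H+\lambda)^{-1}u$ is defined and holomorphic in a neighborhood of the half-plane $\re\lambda\ge0$. In this half-plane its norm in the Sobolev space $H^2\subset L^\infty$ is $O((1+|\lambda|)^{-1})$. Put $w_x=w(x-\cdot)$ and $H_0=D+V+\alpha\phi$. Then
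\begin{equation}\label{veq}
\big((H_0+\lambda)v\big)(x)=u(x)+\alpha(\gamma w_xv)(x).
\end{equation}
For each $x$, define two Hermitian operators in finite dimension:
$$
A_x=H+\alpha\gamma w_x\ \mbox{ on }W,\qquad A'_x=H'+\alpha\gamma'w_x+\alpha(\phi(x)-\phi'(x))\ \mbox{ on }W'.
$$
They satisfy $(H_0\psi)(x)=(A_x\psi)(x)$ for $\psi\in W$, and $(H_0\psi)(x)=(A'_x\psi)(x)$ for $\psi\in W'$. Fix $k'\in(k,1)$. Choose $R$ so large that, for $|x|\ge R$, both operators are at least $(1-z)/2$, and $|V+\alpha\phi|\le(1-k')/2$. For such $x$, and $\re\lambda\ge0$, put
$$
c_x=(A'_x+\lambda)^{-1}u+\alpha(A_x+\lambda)^{-1}\gamma w_xv\in U,\qquad\tilde v(x)=c_x(x).
$$
Let $\partial_lc_x\in U$ be the derivative with respect to the parameter $x$. By (\ref{veq}) and the product rule,
\begin{equation}\label{err}
\big((H_0+\lambda)(v-\tilde v)\big)(x)=i\sum_l\alpha_l(\partial_lc_x)(x).
\end{equation}

If $|F|$ is bounded by a fixed, exponentially decaying function, then $w*F=O(|x|^{-1})$ and $\nabla w*F=-x|x|^{-3}\int F+O(|x|^{-3})$, uniformly in $F$. We apply this to the matrix elements of $\gamma w_x$ and $\gamma'w_x$, to $\gamma w_xv$, and to $\phi-\phi'$, whose total charge is zero. Since $\gamma v=(H+\lambda)^{-1}\gamma u$, we obtain
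\begin{equation}\label{dc}
\partial_lc_x=\frac{\alpha x_l}{|x|^3}\Big((H'+\lambda)^{-2}u-(H+\lambda)^{-2}\gamma u\Big)+O\big(|x|^{-3}(1+|\lambda|)^{-2}\big).
\end{equation}

Let $\theta$ be smooth, with $\theta=0$ for $|x|\le R$ and $\theta=1$ for $|x|\ge R+1$. Put $r_\lambda=\theta(v-\tilde v)\in H^1$. For each $x$, $r_\lambda(x)$ is holomorphic and $O((1+|\lambda|)^{-1})$ in $\re\lambda\ge0$. Cauchy's theorem gives
\begin{equation}\label{cauchy}
\int_\R r_{i\eta}(x)\,\frac{d\eta}{1+i\eta}=0 .
\end{equation}

\head{Step 3: passage to the limit} Let $X$ be the Hilbert space with norm $\|e^{-k'|x|}r\|$. We have $\|(D+i\eta)f\|\ge\|f\|$ on $H^1$, and conjugation by the weight changes $D$ by an operator of norm $k'$. Hence, if $r$ and $Dr$ are in $X$,
\begin{equation}\label{weight}
\|(D+i\eta)r\|_X\ge(1-k')\|r\|_X .
\end{equation}
Let $\widetilde V$ be equal to $V+\alpha\phi$ for $|x|\ge R$, and to $0$ elsewhere. By (\ref{err}),
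\begin{equation}\label{req}
(D+\widetilde V+i\eta)r_{i\eta}=i\theta\sum_l\alpha_l(\partial_lc_x)(x)-i(\bal\cdot\nabla\theta)(v-\tilde v).
\end{equation}
We translate this equation by $x_j$ and multiply it by $|x_j|^2/\mu(x_j)$. By (\ref{slow}) and (\ref{dc}), the first term on the right is then bounded by $C(1+|\eta|)^{-2}(1+|x|)^2e^{k|x|}$. The norm of the second in $X$ is at most
$$
C(1+|\eta|)^{-1}|x_j|^2e^{-k'|x_j|}/\mu(x_j),
$$
which tends to $0$ by (\ref{slow}). Since $|\widetilde V|\le(1-k')/2$, (\ref{weight}) shows that
$$
r^{(j)}_{i\eta}:=|x_j|^2\mu(x_j)^{-1}r_{i\eta}(x_j+\cdot)\quad\mbox{satisfies}\quad\|r^{(j)}_{i\eta}\|_X\le\frac C{1+|\eta|}.
$$

Expand $u$ in the orbitals of $W'$, and $\gamma u$ in those of $W$. By (\ref{inter}), this gives a finite sum $\ell(u-\gamma u)=\sum_\epsilon g_\epsilon$ over distinct $\epsilon\in(0,1)$, with $Dg_\epsilon=\epsilon g_\epsilon$. By elliptic estimates, the $g_\epsilon$ and their derivatives are $O(e^{k|x|})$. Write $\alpha_\omega=\bal\cdot\omega$. By (\ref{dc}) and (\ref{req}), every weak limit point $r$ of $r^{(j)}_{i\eta}$ in $X$ solves
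$$
(D+i\eta)r=i\alpha\sum_\epsilon(\epsilon+i\eta)^{-2}\alpha_\omega g_\epsilon .
$$
By (\ref{weight}) this equation has at most one solution in $X$. To write it down, note that $D^2$ commutes with $\alpha_\omega$. Thus
$$
\alpha_\omega g_\epsilon=g^+_\epsilon+g^-_\epsilon,\qquad g_\epsilon^\pm:=\frac{\epsilon\pm D}{2\epsilon}\,\alpha_\omega g_\epsilon,\qquad Dg^\pm_\epsilon=\pm\epsilon g^\pm_\epsilon .
$$
Consequently, for each $\eta$,
$$
r^{(j)}_{i\eta}\rightharpoonup i\alpha\sum_\epsilon\frac1{(\epsilon+i\eta)^2}\Big(\frac{g^+_\epsilon}{i\eta+\epsilon}+\frac{g^-_\epsilon}{i\eta-\epsilon}\Big)\quad\mbox{in }X .
$$

\head{Step 4: the residues} By dominated convergence, the limit also satisfies (\ref{cauchy}). As a function of $\lambda=i\eta$, its only poles in the right half-plane are the points $\lambda=\epsilon$. Computing the residues, we get
$$
\sum_\epsilon\frac{g^-_\epsilon}{4\epsilon^2(1+\epsilon)}=0 .
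$$
The terms belong to distinct eigenvalues of $D$, so each $g^-_\epsilon$ is zero. This means that $\alpha_\omega D\alpha_\omega g_\epsilon=\epsilon g_\epsilon=Dg_\epsilon$. Equivalently, $D_\perp g_\epsilon=0$, where
$$
D_\perp=\tfrac12(D-\alpha_\omega D\alpha_\omega)=-i\bal\cdot\nabla_\perp+\beta
$$
and $\nabla_\perp$ is the gradient in the directions orthogonal to $\omega$. Since $D_\perp^2\ge1$, the estimate (\ref{weight}) also holds for $D_\perp$. Hence $g_\epsilon=0$, and (\ref{goal}) is proved.

\head{Step 5} By (\ref{goal}) and linearity, $\Ker\ell$ contains the orthogonal complement of each $W_p$ in $U$. Let $U_0\ne\{0\}$ be the orthogonal complement of $\Ker\ell$ in $U$. Then $U_0\subset W_p$ for every $p$. By (\ref{inter}), $H_{W_p}$ preserves $W_p\cap\Ker\ell$, so it preserves $U_0$. Since $\ell$ is injective on $U_0$, (\ref{inter}) also shows that all the $H_{W_p}$ coincide on $U_0$. An eigenvector of their common restriction is the orbital that we wanted. \fin

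It remains to see that a complete shell cannot be insensitive to the time reversal of one other electron. Let us say that $u\in H^1\setminus\{0\}$ is a \emph{local bound state} if $(D+v)u=\epsilon u$ for some $\epsilon\in(0,1)$ and some smooth real function $v$ tending to $0$ at infinity.

\begin{lemma}\label{flux}
Let $f\in H^1\setminus\{0\}$ and $Q_f=|f\rangle\langle f|-|\Theta f\rangle\langle\Theta f|$. Let $\Cc\ne\{0\}$ be a finite-dimensional, $SU(2)$ invariant subspace of $H^1$ on which $\Omega_{Q_f}$ vanishes.
\begin{itemize}
\item[(a)] For all $h\in\Cc$, the functions $f^*h$ and $(\Theta f)^*h$ vanish identically.
\item[(b)] If $\Cc$ has an orthonormal basis of local bound states, then $f$ is not a local bound state.
\end{itemize}
\end{lemma}

\noindent{\bf Proof}. (a) Since $\rho_{Q_f}=0$, the assumption reads
$$
\big(w*(f^*h)\big)f=\big(w*((\Theta f)^*h)\big)\Theta f .
$$
The two sides are pointwise orthogonal, so both vanish. Taking the scalar product with $h$ gives $\|f^*h\|_w=\|(\Theta f)^*h\|_w=0$.

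(b) Consider the real vector field $J_u=u^*(i\beta\bal)u$. If $u$ is a local bound state, then
$$
{\rm div}\,J_u=2|u|^2-2(\epsilon-v)\,u^*\beta u\ge(1-\epsilon)|u|^2\quad\mbox{for large }|x| .
$$
By unique continuation, $u$ does not have compact support. Integrating over $\{|x|>R\}$, we get
\begin{equation}\label{inward}
\int_{|x|=R}x\cdot J_u<0\quad\mbox{for all large }R .
\end{equation}

The matrices $i\beta\alpha_l$ are Hermitian, have zero trace, and commute with $\Theta$. Let $h\in\Cc$. At a point where $f$ and $h$ are nonzero, the spinors $f,\Theta f,h,\Theta h$ form an orthogonal basis of $\C^4$, by (a). Computing the traces in this basis gives $|h|^2J_f+|f|^2J_h=0$. This identity is trivially true at the other points. We sum it over the given basis $(h_i)$ of $\Cc$:
$$
\Big(\sum_i|h_i|^2\Big)\,x\cdot J_f=-|f|^2\sum_ix\cdot J_{h_i}.
$$
Both sums are radial functions, because $\Cc$ is $SU(2)$ invariant. By (\ref{inward}), the second is negative for large $|x|$, and so the first is positive there. Thus $x\cdot J_f\ge0$ for large $|x|$, and $f$ does not satisfy (\ref{inward}). \fin

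\head{Proof of Theorem \ref{main2}} Suppose that $W\in\Sc(n)$, and let $\Cc\subset W$ be given by Proposition \ref{shared}. Its dimension is even and positive, which proves (a). Since $H_W=H_{\Theta W}$ on $\Cc$, we also have
\begin{equation}\label{blind}
\Omega_{\gamma_W-\gamma_{\Theta W}}=0\quad\mbox{on }\Cc .
\end{equation}

(b) Here $\Cc$ has an orthonormal basis $h,\Theta h$, and $W=\Cc\oplus\C f$ with $f$ an orbital. Then $\gamma_W-\gamma_{\Theta W}=Q_f$. By (\ref{blind}) and Lemma \ref{flux}(a), the three orbitals $h,\Theta h,f$ are pointwise orthogonal. So the exchange term acts on each of them, say $\psi$, as the multiplication by $w*|\psi|^2$. All three are therefore local bound states. This contradicts Lemma \ref{flux}(b).

(c) Suppose that there are self-consistent minimizers $W_j$ for a sequence of couplings tending to $0$, with $z$ fixed. Condition (H) holds for large $j$. Let $\Cc_j\subset W_j$ be the corresponding spaces. By Lemma \ref{compact} we may assume that $W_j\to W_0$ and $\Cc_j\to\Cc_0$, in the sense that orthonormal bases converge in $H^1$. The space $\Cc_0\neq\{0\}$ is $SU(2)$ invariant and contained in one of the ${\cal M}_i$. The space $W_0$ minimizes $\tr((D+V)\gamma_W)$ in the positive spectral subspace of $D+V$.

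Let $\Pi$ be the projector on ${\cal M}_1\oplus\dots\oplus{\cal M}_I$. By the assumption on $N$, we have $\gamma_{W_0}=\Pi\pm|f\rangle\langle f|$, with $f$ in ${\cal M}_{I+1}$ or ${\cal M}_I$ respectively. Since $\Pi$ commutes with $\Theta$, passing to the limit in (\ref{blind}) gives $\Omega_{Q_f}=0$ on $\Cc_0$. But $f$ and all nonzero elements of $\Cc_0$ are local bound states. This contradicts Lemma \ref{flux}(b). \fin

\end{document}
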